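\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator*{\CT}{CT}

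\begin{document}

\title{Regularized inner products as integrals over an arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Diamantis, and Ehlen extended the Petersson inner product to all weakly holomorphic modular forms and evaluated it in terms of coefficients of harmonic Maass forms. We give a short proof of their theorem, for vector-valued forms of integral and half-integral weight. We apply Stokes' theorem before regularizing. This turns the inner product into an integral over the bottom arc of the fundamental domain, which Cauchy's theorem evaluates. The Eichler integral used here also gives a short proof of their result on errors of modularity.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\calF$ be the standard fundamental domain for $\SL_2(\Z)$, and write $\tau=u+iv$. The Petersson inner product of two cusp forms of weight $k$ is
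\begin{equation}\label{pet}
\la f,g\ra=\int_{\calF}f(\tau)\cdot\ov{g(\tau)}\,v^{k-2}\,du\,dv .
\end{equation}
Once poles at the cusp are allowed, this integral usually diverges. Petersson \cite{Pe}, Harvey and Moore \cite{HM}, and Borcherds \cite{Bo} gave it a meaning in many cases, and Duke, Imamo\={g}lu, and T\'oth \cite{DIT} related the resulting numbers in weight $0$ to harmonic Maass forms. These regularizations leave $\la f,f\ra$ undefined when $f$ has a pole.

Bringmann, Diamantis, and Ehlen \cite{BDE} removed this restriction. They insert a factor $v^{-s}e^{-wv}$ into \eqref{pet}, continue analytically to $w=s=0$, and subtract a term that depends on the branch (see Definition \ref{def}). Their main result involves the operator
\begin{equation}\label{xi}
\xi_{2-k}(G):=2iv^{2-k}\,\ov{\partial G/\partial\ov\tau}
\end{equation}
of Bruinier and Funke \cite{BF}, and the splitting $G=G^++G^-$ of a harmonic Maass form into its holomorphic and non-holomorphic parts. The remaining notation is explained in Section \ref{sec:prelim}.

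\begin{theorem}[Bringmann--Diamantis--Ehlen]\label{thm:main}
Let $k\in\frac12\Z$. The regularized inner product on $M^!_{k,\rho}$ exists, does not depend on the branch, and is a hermitian sesquilinear form extending \eqref{pet}. If $f,g\in M^!_{k,\rho}$ and $G\in\calH_{2-k,\ov\rho}$ satisfies $\xi_{2-k}(G)=g$, then
\[
\la f,g\ra=\sum_n c_f(n)\cdot c_G^+(-n).
\]
\end{theorem}

This combines Theorems 3.2 and 4.1 of \cite{BDE}. The case of trivial $\rho$ and even $k$ is Theorem 1.1 there. The original proof first writes $\la f,g\ra$ as a limit of truncated integrals minus counterterms. It then applies Stokes' theorem and cancels the divergent boundary terms against the counterterms.

In this paper we use Stokes' theorem while the integral still converges. To do so, we give the Eichler integral of $g$ the same damping factor as the Petersson integral:
\begin{equation}\label{eichler}
g^*(\tau;w,s):=\int_v^\infty \ov{g(\ov\tau+2iy)}\;y^{k-2-s}e^{-wy}\,dy\qquad(\Re w\gg0).
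\end{equation}
The cusp then contributes nothing, and the damped Petersson integral equals $\int_\calC f\cdot g^*(\tau;w,s)\,d\tau$, where $\calC$ is the arc of the unit circle from $e^{2\pi i/3}$ to $e^{\pi i/3}$. Since $\calC$ is compact, we may regularize under the integral sign. There \eqref{eichler} becomes $-G^-$, apart from a polynomial that accounts for the branch term. Thus
\[
\la f,g\ra=-\int_\calC f\cdot G^-\,d\tau=\int_\calC f\cdot G^+\,d\tau ,
\]
where the second equality holds because $\tau\mapsto-1/\tau$ reverses $\calC$. The last integral is the constant term of $f\cdot G^+$, as the theorem asserts.

\begin{remarks}\
\begin{enumerate}[leftmargin=*]
\item No counterterms occur. We also do without the growth estimates for Fourier coefficients, the recurrences for exponential integrals, and the explicit formulas for $E_1$ and $E_{1/2}$ that enter in \cite{BDE}. One argument covers integral weight, half-integral weight, and $k=1$.
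\item Applying Stokes' theorem to an Eichler integral is the classical way to prove Haberland's formula for cusp forms \cite{Ha,KZ}. See \cite{Co,Ne} for other groups and real weights, and \cite{BGKO} for a formula of this type for weakly holomorphic forms. An Eichler integral with the different damping factor $e^{iwz}$ appears in Lemma 5.2 of \cite{BDE}, where it serves another purpose. What we add is the exact identity in Proposition \ref{prop:stokes}, and its use to carry out the regularization on $\calC$.
\item The regularization of \cite{BDE} has been taken up in physics. Korpas, Manschot, Moore, and Nidaiev \cite{KMMN} work with truncations and counterterms. Manschot and Wang \cite{MW} identify it with a rotation of the contour in $v$. Baccianti et al.\ \cite{BCEHM} average the two conjugate rotations, and the same reflection symmetry underlies our treatment of the branches.
\end{enumerate}
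\end{remarks}

The same Eichler integral gives a quick proof of the cohomological theorem of \cite{BDE}. This concerns a module $D$ and a map $\mathcal E_k$ due to Bruggeman, Choie, and Diamantis \cite{BCD}, which we recall in Section \ref{sec:coh}.

\begin{theorem}[cf.\ Theorems 1.4 and 5.9 of \cite{BDE}]\label{thm:coh}
Let $k\in-\frac12\N_0$, let $\rho$ be one-dimensional, and suppose that $F\in\calH_{2-k,\ov\rho}$ and $f=\xi_{2-k}(F)\neq0$. Then $M\mapsto F^+|_{2-k,\ov\rho}(M-\mathrm I)$ is a parabolic cocycle with values in $D$, and its class is $-(-2i)^{1-k}\mathcal E_k(f)$.
\end{theorem}

The scalar factor is normalized differently in \cite{BDE}. The one above corresponds to \eqref{xi}.

Section \ref{sec:prelim} fixes the notation. Theorem \ref{thm:main} is proved in Sections \ref{sec:reg} and \ref{sec:fourier}, as Theorems \ref{thm:arc} and \ref{thm:pairing}. Section \ref{sec:coh}, which is not needed for these, contains the proof of Theorem \ref{thm:coh}.

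\section{Preliminaries}\label{sec:prelim}

Throughout, $k\in\frac12\Z$ and $q^n:=e^{2\pi in\tau}$, and powers are taken with the principal branch.

\subsection{Modular forms and harmonic Maass forms}
The group $\Mp_2(\Z)$ consists of the pairs $(M,\phi)$ with $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ and $\phi$ a holomorphic square root of $c\tau+d$ on $\H$. Let $T$ and $S$ be the usual lifts of $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$. We fix a unitary representation $\rho$ of $\Mp_2(\Z)$ with finite image on a finite-dimensional space $V$, and let $N$ be the order of $\rho(T)$. The conjugate representation $\ov\rho$ acts on $\ov V$, and a dot denotes the invariant bilinear pairing $V\times\ov V\to\C$ given by the hermitian form. We set
\[
\big(f|_{k,\rho}(M,\phi)\big)(\tau):=\phi(\tau)^{-2k}\rho(M,\phi)^{-1}f(M\tau).
\]

The space $M^!_{k,\rho}$ consists of the holomorphic $|_{k,\rho}$-invariant functions with an expansion $f=\sum_{n\gg-\infty}c_f(n)q^n$. Here and below $n$ runs through $\frac1N\Z$. The space $\calH_{2-k,\ov\rho}$ of harmonic Maass forms consists of the smooth $|_{2-k,\ov\rho}$-invariant functions $G$ that are annihilated by the weight $2-k$ Laplacian and are $O(e^{Cv})$ as $v\to\infty$ for some $C$. The two parts of $G$ are defined by its Fourier expansion (Section 3 of \cite{BF}, normalized as in \cite{BDE}):
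\begin{equation}\label{parts}
G^+=\sum_{n\gg-\infty}c_G^+(n)q^n,\qquad
G^-=c_G^-(0)v^{k-1}+\sum_{0\ne n\ll\infty}c_G^-(n)W_{2-k}(2\pi nv)q^n .
\end{equation}
Here $v^{k-1}$ is to be read as $\log v$ if $k=1$, and $W_r(x):=(-2x)^{1-r}\Re E_r(-2x)$, with $E_r$ as in Section \ref{sec:E}.

If $f\in M^!_{k,\rho}$ and $h=\sum_{n\gg-\infty} c_h(n)q^n$ is holomorphic on $\H$ with $h(\tau+1)=\ov\rho(T)h(\tau)$, then $f\cdot h$ has period $1$. As the endpoints of $\calC$ differ by $1$, Cauchy's theorem gives
\begin{equation}\label{cauchy}
\int_\calC f\cdot h\,d\tau=\sum_nc_f(n)\cdot c_h(-n).
\end{equation}

\subsection{Exponential integrals}\label{sec:E}
For $r\in\C$ and $\Re z>0$, let
\[
E_r(z):=\int_1^\infty e^{-zy}y^{-r}\,dy=e^{-z}\int_0^\infty e^{-zx}(1+x)^{-r}\,dx .
\]
Rotating the last ray through angles in $(-\pi,\pi)$ continues $E_r(z)$ to $|\arg z|<3\pi/2$, holomorphically in $(r,z)$. From now on $\varphi\in(\pi/2,3\pi/2)\setminus\{\pi\}$, and $E_{r,\varphi}$ is the branch on $\varphi-2\pi<\arg z<\varphi$. For $v>0$ we have
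\begin{equation}\label{Eids}
\ov{E_{r,\varphi}(z)}=E_{\ov r,2\pi-\varphi}(\ov z),\qquad
v^{1-r}E_{r,\varphi}(zv)=E_{r,\varphi}(z)-\int_1^ve^{-zy}y^{-r}\,dy ,
\end{equation}
since both identities are clear for $\Re z>0$. A negative $z$ has argument $\pi$ or $-\pi$ on these branches. For real $r$ the two resulting values are conjugate by the first identity, so $\Re E_r(z)$ is unambiguous.

Writing $\CT$ for the constant term of a Laurent expansion, we define the real-valued functions
\[
\beta_n(v):=v^{k-1}\Re E_{2-k}(4\pi nv)\quad(n\neq0),\qquad
\beta_0(v):=\CT_{s=0}\frac{v^{k-1-s}}{s+1-k}.
\]
Thus $\beta_0(v)=v^{k-1}/(1-k)$, or $-\log v$ if $k=1$. The integral in \eqref{Eids} is real for real $r$ and $z$. Hence
\begin{align}
v^{k-1}E_{2-k,\varphi}(4\pi nv)&=\beta_n(v)+i\Im E_{2-k,\varphi}(4\pi n) &&(n\ne0),\label{imag}\\
\beta_n'(v)&=-v^{k-2}e^{-4\pi nv}&&(\text{all }n).\label{deriv}
\end{align}

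\section{Regularization along the arc}\label{sec:reg}

Let $f,g\in M^!_{k,\rho}$. For $\Re w\gg0$ and $s\in\C$, set
\[
I(f,g;w,s):=\int_\calF f(\tau)\cdot\ov{g(\tau)}\,v^{k-2-s}e^{-wv}\,du\,dv .
\]
Let $U_\varphi$ be the half-plane $\Re w>0$, slit along the finitely many rays $4\pi n+e^{i\varphi}\R_{\ge0}$ with $0<n\le n_0$. Here $n_0$ is any bound for the pole orders of $f$ and $g$, and its choice is immaterial. Given a holomorphic function $\Phi(w,s)$, defined for $\Re w\gg0$, we write $\reg_\varphi\Phi$ for the result of the following steps, if they can be carried out:
\begin{enumerate}[label=(\roman*)]
\item continue $\Phi$ holomorphically to $U_\varphi\times\C$;
\item let $w\to0^+$, for $\Re s\gg0$;
\item continue meromorphically in $s$ and take the constant term at $s=0$.
\end{enumerate}

\begin{definition}[Definition 3.1 of \cite{BDE}]\label{def}
The regularized inner product of $f$ and $g$ is
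\[
\la f,g\ra_\varphi:=\reg_\varphi I(f,g;w,s)-i\sum_{n>0}c_f(-n)\cdot\ov{c_g(-n)}\,\Im E_{2-k,\varphi}(-4\pi n).
\]
\end{definition}

In \cite{BDE}, step (ii) is phrased as setting $w=0$ with the convention $E_r(0)=1/(r-1)$ for $\Re r>1$. This is the same thing, since $E_r(w)\to1/(r-1)$ as $w\to0^+$.

We express $\la f,g\ra_\varphi$ through the series
\[
g^*(\tau):=\sum_n\ov{c_g(n)}\,\beta_n(v)\,q^{-n},
\]
whose convergence is part of Proposition \ref{prop:reg}.

\begin{theorem}\label{thm:arc}
The value $\la f,g\ra:=\la f,g\ra_\varphi$ exists and is independent of $\varphi$. Indeed,
\begin{equation}\label{arc}
\la f,g\ra=\int_\calC f(\tau)\cdot g^*(\tau)\,d\tau .
\end{equation}
This is a hermitian sesquilinear form, and it equals the integral \eqref{pet} whenever that integral converges absolutely.
\end{theorem}

The proof rests on two properties of the damped Eichler integral \eqref{eichler}.

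\begin{proposition}\label{prop:stokes}
For $\Re w\gg0$ and $s\in\C$, we have
\[
I(f,g;w,s)=\int_\calC f(\tau)\cdot g^*(\tau;w,s)\,d\tau .
\]
\end{proposition}

\begin{proof}
The integrand in \eqref{eichler} is holomorphic in $\tau$, so $\partial/\partial\ov\tau$ acts only on the lower limit $v$. Since $\partial v/\partial\ov\tau=i/2$, $\ov\tau+2iv=\tau$, and $d\ov\tau\wedge d\tau=2i\,du\wedge dv$, we obtain
\[
d\big(f(\tau)\cdot g^*(\tau;w,s)\,d\tau\big)=f(\tau)\cdot\ov{g(\tau)}\,v^{k-2-s}e^{-wv}\,du\wedge dv .
\]
The function $f(\tau)\cdot g^*(\tau;w,s)$ has period $1$. If $f,g=O(e^{Cv})$ and $\Re w>2C$, then it also decays exponentially as $v\to\infty$. In Stokes' theorem for $\calF$, the vertical sides therefore cancel and the cusp contributes nothing. Only $\calC$ remains.
\end{proof}

\begin{proposition}\label{prop:reg}
We have
\begin{equation}\label{regeichler}
\reg_\varphi g^*(\tau;w,s)=g^*(\tau)+i\sum_{n>0}\Im E_{2-k,\varphi}(-4\pi n)\,\ov{c_g(-n)}\,q^n ,
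\end{equation}
and $\reg_\varphi$ commutes with the integral over $\calC$ in Proposition \ref{prop:stokes}.
\end{proposition}

\begin{proof}
Since $\ov{g(\ov\tau+2iy)}=\sum_n\ov{c_g(n)}q^{-n}e^{-4\pi ny}$, we have
\[
g^*(\tau;w,s)=\sum_n\ov{c_g(n)}\,q^{-n}\int_v^\infty y^{k-2-s}e^{-(w+4\pi n)y}\,dy .
\]
To justify this, note that for $y\ge v$
\[
\sum_{n>0}\big\|c_g(n)q^{-n}\big\|e^{-4\pi ny}\le e^{-4\pi(y-v)/N}\sum_{n>0}\|c_g(n)\|e^{-2\pi nv},
\]
and the last series converges because $g$ is holomorphic. The same bound shows that the sum over $n>0$ converges locally uniformly for $\Re w>-4\pi/N$ and all $s$. So there we simply put $w=s=0$, and the integral becomes $\beta_n(v)$.

Finitely many terms remain. For $n<0$, the integral continues as $v^{k-1-s}E_{2-k+s,\varphi}((w+4\pi n)v)$. This is holomorphic for $w$ in $U_\varphi$ or near $0$, and for all $s$. Its value at $w=s=0$ is \eqref{imag}. For $n=0$, the integral converges for $\Re w>0$. If $\Re s>k-1$, then it tends to $v^{k-1-s}/(s+1-k)$ as $w\to0^+$, and the constant term of this is $\beta_0(v)$. This proves \eqref{regeichler}.

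All these functions are jointly continuous in $(\tau,w,s)$, the limits are uniform for $\tau\in\calC$, and the only pole in $s$ is the explicit one at $k-1$. Each of the steps (i)--(iii) may therefore be performed under the integral over the compact arc $\calC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arc}]
By the two propositions, $\reg_\varphi I(f,g;w,s)$ exists and is obtained by integrating \eqref{regeichler} against $f$ along $\calC$. By \eqref{cauchy}, the finite sum in \eqref{regeichler} contributes exactly the term subtracted in Definition \ref{def}. This proves \eqref{arc}, whose right-hand side is sesquilinear and does not involve $\varphi$.

Next, $\ov{I(f,g;w,s)}=I(g,f;\ov w,\ov s)$, and conjugation maps $U_\varphi$ onto $U_{2\pi-\varphi}$. Together with the first identity in \eqref{Eids}, this gives $\ov{\la f,g\ra_\varphi}=\la g,f\ra_{2\pi-\varphi}$. Hence the form is hermitian.

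Finally, suppose that \eqref{pet} converges absolutely. By dominated convergence, $I(f,g;w,s)$ is then continuous for $\Re w,\Re s\ge0$, so its regularized value is \eqref{pet}. Moreover, integrating over $u$ shows that $v^{k-2}\sum_nc_f(n)\cdot\ov{c_g(n)}e^{-4\pi nv}$ is integrable on $[1,\infty)$. Its terms with $n<0$ must vanish, and so nothing is subtracted in Definition \ref{def}.
\end{proof}

\section{Evaluation in terms of harmonic Maass forms}\label{sec:fourier}

The following theorem completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:pairing}
Let $f,g\in M^!_{k,\rho}$ and $G\in\calH_{2-k,\ov\rho}$ with $\xi_{2-k}(G)=g$. Then $G^-=-g^*$, and
\[
\la f,g\ra=\sum_nc_f(n)\cdot c_G^+(-n).
\]
\end{theorem}

\begin{proof}
By definition, $W_{2-k}(-2\pi nv)$ is a constant multiple of $\beta_n(v)$. Thus \eqref{parts} says that $G^-=\sum_nb_n\beta_n(v)q^{-n}$ for some $b_n\in\ov V$. From \eqref{deriv} we get
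\[
\frac{\partial G}{\partial\ov\tau}=-\frac i2v^{k-2}\sum_nb_n\ov{q^n},
\qquad\text{that is,}\qquad
\xi_{2-k}(G)=-\sum_n\ov{b_n}\,q^n .
\]
Hence $b_n=-\ov{c_g(n)}$, and $G^-=-g^*$.

The differential $f\cdot G\,d\tau$ is invariant under $S$, which maps $\calC$ to itself with the opposite orientation. So its integral over $\calC$ vanishes. As $G+g^*=G^+$, equations \eqref{arc} and \eqref{cauchy} now give
\[
\la f,g\ra=\int_\calC f\cdot(G+g^*)\,d\tau=\int_\calC f\cdot G^+\,d\tau=\sum_nc_f(n)\cdot c_G^+(-n).\qedhere
\]
\end{proof}

\begin{remark}
Folding $\calC$ at $i$ by means of $S$ expresses the inner product through the error of modularity of $G^+$:
\[
\la f,g\ra=\int_i^{e^{2\pi i/3}}f\cdot\big(G^+|_{2-k,\ov\rho}(S-\mathrm I)\big)\,d\tau .
\]
For example, take $k=0$ and $f=g=1$. Then $G^+$ is $\pi/3$ times the normalized Eisenstein series of weight $2$, and its error of modularity is $-2i/\tau$. The integral equals $\pi/3$, the area of $\calF$.
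\end{remark}

\section{The cohomology class of the error of modularity}\label{sec:coh}

We adopt the hypotheses of Theorem \ref{thm:coh} and abbreviate $|_{2-k,\ov\rho}$ to $|$. Since $f\ne0$, this action factors through $\SL_2(\Z)$.

We use the following objects from \cite{BCD}, transferred to the upper half-plane as in Section 5.2 of \cite{BDE}. A \emph{wedge} is an $\SL_2(\Z)$-translate of a set $\{|u|\le a,\ v<-\varepsilon\}\cup\{i\infty\}$ with $a,\varepsilon>0$. The $\SL_2(\Z)$-module $D$ consists of the functions $h$ on $\H$ for which $(\tau+i)^{2-k}h(\tau)$ extends holomorphically to a neighborhood of $\H\cup\mathbb P^1(\R)$ with finitely many wedges removed. A cocycle is \emph{parabolic} if its value at $T$ lies in $D|(T-\mathrm I)$. Finally, $\mathcal E_k(f)$ is the class of the $D$-valued cocycle
\[
\psi_f(M)(\tau):=\ov{\int_{M^{-1}i}^if(z)(z-\ov\tau)^{k-2}\,dz}.
\]

\begin{proof}[Proof of Theorem \ref{thm:coh}]
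By \eqref{deriv}, each $\beta_n$ extends holomorphically to $\C\setminus(-\infty,0]$. Borrowing a device from the proof of Proposition 5.3 of \cite{BDE}, we replace $\ov\tau$ by $-i$ in $f^*$ and set
\[
h(\tau):=\sum_n\ov{c_f(n)}\,\beta_n(\eta)\,q^{-n},\qquad \eta:=\frac{\tau+i}{2i}.
\]
For $n>0$ we have $\beta_n(\eta)q^{-n}=e^{-2\pi n}\int_0^\infty(\eta+y)^{k-2}e^{-4\pi ny}\,dy$. So the series converges locally uniformly on $\C\setminus(-i)[1,\infty)$. This domain is simply connected and contains the complement of a wedge. Therefore $h\in D$.

For $\tau\in\H$, equation \eqref{deriv} and the substitution $z=\ov\tau+2i\ov y$ give
\[
f^*(\tau)-h(\tau)=\int_v^\eta\ov{f(\ov\tau+2i\ov y)}\,y^{k-2}\,dy=(-2i)^{1-k}Q(\tau),
\qquad Q(\tau):=\ov{\int_\tau^if(z)(z-\ov\tau)^{k-2}\,dz}.
\]
The substitution $z\mapsto Mz$ shows that $Q|M$ is the same expression with upper limit $M^{-1}i$ (cf.\ Lemma 5.1 of \cite{BCD}). Hence $Q|(M-\mathrm I)=-\psi_f(M)$. By Theorem \ref{thm:pairing} we have $F^+=F+f^*$, and $F$ is invariant. We conclude that
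\[
F^+|(M-\mathrm I)=h|(M-\mathrm I)-(-2i)^{1-k}\psi_f(M).
\]
The right-hand side lies in $D$ and represents $-(-2i)^{1-k}\mathcal E_k(f)$. The left-hand side vanishes for $M=T$, so the cocycle is parabolic.
\end{proof}

\end{document}
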